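\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\cR}{\mathcal R}
\newcommand{\hR}{\widehat{\mathcal R}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\vac}{\mathsf{vac}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\E}{\mathsf E}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}

\begin{document}
\title{The Instanton $R$-matrix to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The instanton $R$-matrix is the solution of the Yang--Baxter equation attached to the moduli space of framed sheaves on $\mathbb P^2$. The coefficients of its logarithm in the spectral parameter are contour integrals of bosonic fields, which have so far been found one order at a time. We prove a closed formula for the logarithmic derivative of the $R$-matrix, valid to all orders and for arbitrary equivariant parameters. It is a single contour integral. The density is generated by one cut-and-join operator, and it equals the top Chern class of a twisted tautological bundle on the punctual Hilbert scheme.

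As a consequence we obtain explicit formulas for every coefficient of the $R$-matrix and of its logarithm, which answers a question of Smirnov. We also prove the trigonometric version, for the quantum toroidal algebra of $\mathfrak{gl}_1$. There the density is a sum of vertex operators over Young diagrams with factorized coefficients.
\end{abstract}

\tableofcontents

\section{Introduction}

The quantum inverse scattering method derives the symmetry algebra of a model and its commuting hamiltonians from one object, a solution of the Yang--Baxter equation. Maulik and Okounkov \cite{MO} constructed such solutions from the geometry of quiver varieties. The basic infinite-dimensional example comes from framed sheaves of rank two on $\mathbb P^2$. It is the \emph{instanton $R$-matrix} $\cR(u)$, which acts in the tensor square of the Fock space
\[
\cF=\bigoplus_{n\ge0}H^\bullet_{(\mathbb C^*)^2}(\Hilb_n)\otimes\mathbb C(t_1,t_2)=\mathbb C(t_1,t_2)[p_1,p_2,\dots].
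\]
Here $\Hilb_n$ is the Hilbert scheme of $n$ points in $\mathbb C^2$, and $t_1,t_2$ are the equivariant parameters. The same operator is known in Liouville theory as the reflection operator.

Smirnov \cite{S} wrote $\cR(u)$ as an infinite ordered product of fermionic $R$-matrices. He expressed the first two coefficients of its expansion at $u=\infty$ as contour integrals of a bosonic field. His paper ends with the problem of finding a simple description of all higher coefficients, and explicit combinatorial formulas for them.

Maulik and Okounkov showed that each coefficient of $\log\cR(u)$ is such an integral, with a density determined recursively \cite[\S14.4]{MO}. The densities were computed order by order in \cite{ZM,P,LV}, and the tables in \cite{PW} reach the order $u^{-8}$. Litvinov and Vilkoviskiy \cite[Appendix A]{LV} ask for exact expressions. Closed formulas are known at the free fermion point \cite{LV}, to first order in $t_1+t_2$ \cite{M5}, and for the $R$-matrix between Fock modules of two different types \cite{P}. In the trigonometric case, Garbali and Negu\c t \cite{GN} expressed the matrix elements through Macdonald polynomials, and the first term of the expansion was written as a contour integral in \cite{FHMZ}. To our knowledge no formula for the general density has been given in either case.

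We find one by working with the logarithmic derivative of $\cR(u)$. Let us describe the answer. Put $\hbar=t_1+t_2$ and $\partial_k=\partial/\partial p_k$. The $R$-matrix involves only the difference $J(x)=\sum_{n\neq0}J_ne^{-nx}$ of the bosonic fields of the two factors. To a polynomial $f\in\cF$ we attach the field $Y[f](x)$ obtained by substituting $\partial_x^{k-1}J(x)/(k-1)!$ for $p_k$. Products are regularized by the zeta function, as in formula (\ref{Y}) below. The symbol $\oint$ denotes the constant term in $e^x$. Consider the cut-and-join operator
\begin{equation}\label{W}
W=\sum_{k,l\ge1}\Big((k+l-1)\,p_kp_l\,\partial_{k+l-1}-t_1t_2\,kl\,p_{k+l+1}\,\partial_k\partial_l\Big)+\hbar\sum_{k\ge1}k(k+1)\,p_{k+1}\partial_k .
\end{equation}
It is convenient to multiply the $R$-matrix by the Stirling series of $\Gamma(u/t_1)\Gamma(u/t_2)$:
\begin{equation}\label{norm}
\hR(u)=\exp\Big(\sum_{k\ge1}\frac{B_{2k}}{2k(2k-1)}\,\frac{t_1^{2k-1}+t_2^{2k-1}}{u^{2k-1}}\Big)\,\cR(u),
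\end{equation}
where $B_{2k}$ are the Bernoulli numbers.

\begin{theorem}\label{main}
As power series in $u^{-1}$,
\begin{equation}\label{mainf}
\boxed{\ \partial_u\hR(u)\cdot\hR(u)^{-1}=\frac{\hbar}{t_1t_2}\oint Y\Big[\frac{1-e^{-W/u}}{W}\,p_1\Big].\ }
\end{equation}
In terms of the Jack polynomials $j_\lambda$,
\begin{equation}\label{jackf}
\partial_u\hR(u)\cdot\hR(u)^{-1}=\sum_{\lambda\ne\emptyset}u^{-|\lambda|}\,
\frac{\prod_{\square\in\lambda,\ \square\ne(1,1)}\epsilon_\square\ \prod_{\square\in\lambda}(\epsilon_\square+\hbar)}{e_\lambda}\oint Y[j_\lambda].
\end{equation}
Here $\epsilon_\square=(i-1)t_1+(j-1)t_2$ for the box $\square=(i,j)$, and $e_\lambda$ is the product of the tangent weights at the fixed point $\lambda$.
\end{theorem}

Thus the $R$-matrix is the ordered exponential of an explicit local hamiltonian. The $n$-th density is, up to a factor, the class $c_n(\cV\otimes\hbar)\cup p_n$, where $\cV$ is the tautological bundle and $p_n$ is, up to sign, the class of the punctual Hilbert scheme. Theorem \ref{coef} integrates (\ref{mainf}). It gives every coefficient of $\hR$, and the density of every coefficient of $\log\hR$, as a finite sum over compositions. Theorem \ref{trig} is the trigonometric counterpart of (\ref{jackf}).

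The proof rests on the Virasoro symmetry of $\cR(u)$ found in \cite{MO}. It forces the density to satisfy an inhomogeneous system of Virasoro constraints. We solve the system by a cut-and-join operator, a method that comes from matrix models \cite{MS}. The operator $W$ is a specialization of the one that counts bipartite maps \cite{KaZo}, in the Jack deformation of \cite{CD}. In the trigonometric case we use the cancellation of poles familiar from $qq$-characters \cite{Nek,FJM}, and a uniqueness argument like the one for vertex operators in \cite{AFHKSY}.

The article is organized as follows. Section \ref{sHilb} fixes the normalizations and states the results that we quote. Section \ref{sfields} introduces the bosonic fields, and Section \ref{scomp} proves Theorem \ref{main}. In Section \ref{sexp} we derive the expansions of $\hR$ and $\log\hR$. Section \ref{strig} treats the trigonometric $R$-matrix.

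\section{Hilbert schemes and the $R$-matrix}\label{sHilb}

\subsection{Equivariant cohomology of Hilbert schemes}

We grade $\cF$ by $\deg p_n=n$. Our $p_n$ is $t_1t_2$ times the variable used in \cite{S}, and the Nakajima operators are
\[
\alpha_{-n}=p_n,\qquad \alpha_n=-t_1t_2\,n\,\partial_n\qquad(n>0).
\]
The following facts are standard \cite{Lehn,Nak,S}. Multiplication by the first Chern class of $\cV$ is given by Lehn's formula
\begin{equation}\label{lehn}
c_1=\frac12\sum_{k,l\ge1}\Big((k+l)\,p_kp_l\,\partial_{k+l}-t_1t_2\,kl\,p_{k+l}\,\partial_k\partial_l\Big)+\frac\hbar2\sum_{k\ge1}k(k-1)\,p_k\partial_k .
\end{equation}
The fixed point $\lambda$ has class $j_\lambda=p_1^{|\lambda|}+\dots$, the Jack polynomial in integral form. The weights of $\cV$ at $\lambda$ are the $\epsilon_\square$, so $c_1j_\lambda=\big(\sum\epsilon_\square\big)j_\lambda$. By the Pieri rule, $p_1j_\lambda$ is a combination of the $j_\mu$ with $\mu$ obtained from $\lambda$ by adding one box. Localization of the fundamental classes gives
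\begin{equation}\label{loc}
\sum_\lambda\frac{j_\lambda}{e_\lambda}=\exp\Big(\frac{p_1}{t_1t_2}\Big),\qquad
e_\lambda=\prod_{\square\in\lambda}\big((l+1)t_1-at_2\big)\big((a+1)t_2-lt_1\big),
\end{equation}
where $a$ and $l$ are the arm and the leg of the box.

\subsection{The $R$-matrix as a reflection operator}

Put $J_n=1\otimes\alpha_n-\alpha_n\otimes1$ for $n\neq0$, and $J_0=0$. Then
\[
[J_m,J_n]=g\,m\,\delta_{m+n,0},\qquad g=-2t_1t_2 .
\]
We have $\cF\otimes\cF=\cF^+\otimes\cF^-$. Here $\cF^-$ is the Fock space of the $J_n$, with vacuum $\vac$, and $\cF^+$ is that of the $1\otimes\alpha_n+\alpha_n\otimes1$. Define
\[
T_n^\pm=\frac12\sum_{k\in\mathbb Z}\no{J_kJ_{n-k}}+(u\pm\hbar n)J_n .
\]
Up to the factor $g$ and a shift of $T_0^\pm$, these are two actions of the Virasoro algebra. We quote two results.

\medskip\noindent
\textbf{Reflection property} \cite[Theorem 14.3.1]{MO}. \emph{The operator $\cR(u)=1+O(u^{-1})$ acts only in the factor $\cF^-$. There it fixes $\vac$ and satisfies}
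\begin{equation}\label{refl}
\cR(u)\,T^-_n=T^+_n\,\cR(u),\qquad n\in\mathbb Z .
\end{equation}
The signs are chosen so that, as in \cite{S}, the matrix element of $\cR(u)$ on $\vac\otimes\cF$ is the ratio of Euler classes $e(\cV\otimes u)/e(\cV\otimes u\otimes\hbar)$. From now on $\cR(u)$ is regarded as an operator in $\cF^-$. It preserves the degree.

\medskip\noindent
\textbf{Determinant formula} (\cite{TK}, see also \cite[\S14.3.3]{MO}). \emph{Let $\pi(N)$ be the number of partitions of $N$. On the subspace of degree $N$ in $\cF^-$,}
\begin{equation}\label{det}
\det\cR(u)=\prod_{r,s\ge1,\ rs\le N}\Big(\frac{u-rt_1-st_2}{u+rt_1+st_2}\Big)^{\pi(N-rs)} .
\end{equation}
This is the ratio of the determinants of the two natural maps from the Verma module to $\cF^-$. We need it only for the scalar factor in (\ref{norm}).

\section{Bosonic fields}\label{sfields}

The contraction of $J(y)$ with $J(y')$ is
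\[
\frac{g}{4\sinh^2\frac{y-y'}2}=\frac g{(y-y')^2}+g\,\beta(y-y'),\qquad
\beta(y)=\sum_{j\ge0}\zeta(-1-j)\frac{y^j}{j!}.
\]
The function $\beta$ is even. Write $\beta(y-y')=\sum_{k,l\ge1}\beta_{kl}\,y^{k-1}y'^{\,l-1}$. For $f\in\cF$ define
\begin{equation}\label{Y}
Y[f](x)=\no{\big(e^{\Delta}f\big)\Big(J(x),J'(x),\frac{J''(x)}{2!},\dots\Big)},\qquad
\Delta=\frac g2\sum_{k,l\ge1}\beta_{kl}\,\partial_k\partial_l .
\end{equation}
For example, $Y[p_1^2]=\no{J^2}-g/12$. We write $Y[f](x)=\sum_nY[f]_n\,e^{-nx}$. The mode $Y[f]_n$ lowers the degree in $\cF^-$ by $n$, and $\oint Y[f]=Y[f]_0$.

We also need fields acting on the polynomials $f$ themselves. Put
\[
a(w)=\sum_{k\ge1}\big(p_k\,w^{k-1}+g\,k\,\partial_k\,w^{-k-1}\big),\qquad
\sum_{j\in\mathbb Z}f_{(j)}w^{-j-1}=\no{f\Big(a(w),a'(w),\frac{a''(w)}{2!},\dots\Big)}.
\]
The next lemma is Zhu's commutator formula \cite{Zhu} for a free boson. We include its proof in order to fix the normalizations.

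\begin{lemma}\label{zhu}
For $f,h\in\cF$ and $n\in\mathbb Z$,
\[
\big[\,Y[f]_n,\ Y[h](x)\,\big]=e^{nx}\sum_{j\ge0}\frac{n^j}{j!}\,Y[f_{(j)}h](x).
\]
\end{lemma}

\begin{proof}
By Wick's theorem, a matrix element of $Y[f](x+w)\,Y[h](x)$ and the same matrix element of the opposite product are expansions of one rational function of $e^w$. They are taken in $\operatorname{Re}w>0$ and in $\operatorname{Re}w<0$ respectively, and the only pole in $\mathbb C^*$ is $e^w=1$. Hence the commutator is the residue at $w=0$ of $e^{n(x+w)}$ times this function. It remains to show that the Laurent expansion of the function at $w=0$ is $\sum_jY[f_{(j)}h](x)\,w^{-j-1}$.

It suffices to take the generating series $f=\exp\sum r_kp_k$ and $h=\exp\sum s_kp_k$. Introduce the linear functionals
\[
\rho(\psi)=\sum_k r_k\frac{\psi^{(k-1)}(x+w)}{(k-1)!},\qquad \sigma(\psi)=\sum_k s_k\frac{\psi^{(k-1)}(x)}{(k-1)!}.
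\]
Then $Y[h](x)=e^{\frac g2(\sigma\otimes\sigma)\beta}\,\no{e^{\sigma(J)}}$, where $\beta$ stands for $\beta(y-y')$, and similarly for $f$. The product of the two fields is
\[
e^{g(\rho\otimes\sigma)(y-y')^{-2}}\cdot e^{\frac g2\left((\rho+\sigma)\otimes(\rho+\sigma)\right)\beta}\,\no{e^{(\rho+\sigma)(J)}} .
\]
After Taylor expansion in $w$, the expression following the dot is $Y[e^{\rho(p)}h](x)$, with $p(y)=\sum p_k(y-x)^{k-1}$. On the other hand, $e^{\rho(p)}$ is the creation part of $\sum f_{(j)}w^{-j-1}$. Its annihilation part multiplies $h$ by the factor preceding the dot.
\end{proof}

Apply the lemma to $f=\frac12p_1^2+up_1-\hbar p_2$. The modes of $Y[f]$ are the $T_n^+$, up to a constant in $T_0^+$. For $m\ge-1$ we have $f_{(m+1)}=gD_m$, where
\begin{equation}\label{D}
\begin{gathered}
D_m=u\,(m+1)\,\partial_{m+1}+L_m,\\
L_m=\sum_{k\ge1}(k+m)\,p_k\partial_{k+m}+\frac g2\sum_{k+l=m}kl\,\partial_k\partial_l+\hbar\,m(m+1)\,\partial_m ,
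\end{gathered}
\end{equation}
and $\partial_k=0$ for $k\le0$. Therefore
\begin{equation}\label{TY}
\big[\,T_n^+,\,Y[h](x)\,\big]=g\,e^{nx}\sum_{m\ge-1}\frac{n^{m+1}}{(m+1)!}\,Y[D_mh](x).
\end{equation}
The case $n=0$ shows that
\begin{equation}\label{transl}
Y[L_{-1}h]=\partial_xY[h],\qquad L_{-1}=D_{-1}=\sum_{k\ge1}k\,p_{k+1}\partial_k .
\end{equation}
The $D_m$ are the usual free field Virasoro operators, with $p_1$ replaced by $p_1+u$. So they satisfy $[D_m,D_k]=(m-k)D_{m+k}$ for $m,k\ge0$. Comparing (\ref{D}) with (\ref{W}) we see that
\begin{equation}\label{WL}
W=\sum_{m\ge0}p_{m+1}L_m .
\end{equation}

\section{Computation of the $R$-matrix}\label{scomp}

\subsection{Virasoro constraints}

Denote the density in (\ref{mainf}) by
\[
\Theta=\frac{1-e^{-W/u}}{W}\,p_1=\sum_{n\ge1}\Theta_n\,u^{-n},\qquad \Theta_n=\frac{(-1)^{n-1}}{n!}\,W^{n-1}p_1 .
\]
The polynomial $\Theta_n$ is homogeneous of degree $n$.

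\begin{proposition}\label{constr}
For all $m\ge0$ we have $D_m\Theta=\delta_{m,0}$.
\end{proposition}

\begin{proof}
Let $\Theta^{(n)}=\sum_{j\le n}\Theta_ju^{-j}$. We prove by induction that
\begin{equation}\label{ind}
D_m\Theta^{(n)}=\delta_{m,0}+u^{-n}L_m\Theta_n\qquad(m\ge0).
\end{equation}
This is clear for $n=1$. Assume it for $n$, and apply $[D_m,D_k]=(m-k)D_{m+k}$ to $\Theta^{(n)}$. The $D_m$ kill constants, and $(m-k)\delta_{m+k,0}=0$. Hence
\[
(D_mL_k-D_kL_m)\,\Theta_n=(m-k)L_{m+k}\Theta_n .
\]
The coefficient of $u$ in this identity is
\[
(m+1)\,\partial_{m+1}L_k\Theta_n=(k+1)\,\partial_{k+1}L_m\Theta_n .
\]
So the polynomial one-form $\sum_m(m+1)^{-1}L_m\Theta_n\,dp_{m+1}$ is closed. It is homogeneous of degree $n+1$. Thus there is a polynomial $\Psi$ of degree $n+1$ with
\[
(m+1)\,\partial_{m+1}\Psi=-L_m\Theta_n\qquad(m\ge0).
\]
Multiply by $p_{m+1}$ and sum over $m$. Euler's identity and (\ref{WL}) give $(n+1)\Psi=-W\Theta_n$, so $\Psi=\Theta_{n+1}$. The last display is then equivalent to (\ref{ind}) for $n+1$.
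\end{proof}

Write $Y[\Theta](x)=\sum\theta_me^{-mx}$. By (\ref{TY}), (\ref{transl}) and the proposition,
\[
\big[\,T_n^+,Y[\Theta](x)\,\big]=g\,e^{nx}\big(\partial_xY[\Theta](x)+n\big).
\]
In other words, $Y[\Theta]$ transforms as the logarithm of a primary field of weight one. In modes,
\begin{equation}\label{theta}
[T_n^+,\theta_m]=-g(m+n)\,\theta_{m+n}+g\,n\,\delta_{m+n,0}.
\end{equation}

\subsection{The logarithmic derivative}

Put $H=\partial_u\cR\cdot\cR^{-1}$.

\begin{proposition}\label{logder}
We have $\cR J_m\cR^{-1}=J_m+2\hbar m\,\theta_m$ for all $m$. Moreover
\[
\frac{\hbar}{t_1t_2}\,\theta_0=H+\gamma(u)
\]
for a scalar series $\gamma(u)=\sum_{n\ge1}\gamma_nu^{-n}$.
\end{proposition}

\begin{proof}
From the definition of $T_n^\pm$,
\[
[T_n^\pm,J_m]=-g\,m\,J_{m+n}+g\,n\,(u\pm\hbar n)\,\delta_{m+n,0}.
\]
Conjugate the relation with the lower sign by $\cR$, use (\ref{refl}), and subtract the relation with the upper sign. For $K_m=\cR J_m\cR^{-1}-J_m$ we get
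\[
[T_n^+,K_m]=-g\,m\,K_{m+n}-2g\hbar\,n^2\,\delta_{m+n,0}.
\]
By (\ref{theta}), the operators $2\hbar m\,\theta_m$ satisfy the same relations. So $E_m=K_m-2\hbar m\,\theta_m$ obeys
\begin{equation}\label{E}
[T_n^+,E_m]=-g\,m\,E_{m+n}.
\end{equation}
Each $E_m$ is a power series in $u^{-1}$ that lowers the degree by $m$, and $E_0=0$.

Suppose that some $E_m$ is nonzero. Let $u^{-k}$ be the highest power of $u$ that occurs in any of them. The coefficient of $u^{1-k}$ in (\ref{E}) shows that the coefficient of $u^{-k}$ in each $E_m$ commutes with all $J_n$. Such an operator in $\cF^-$ is a scalar. It therefore vanishes for $m\ne0$, which is a contradiction. This proves the first claim.

Now differentiate $T_n^+=\cR T_n^-\cR^{-1}$ in $u$. Since $\partial_uT_n^\pm=J_n$, we obtain
\[
[T_n^+,H]=K_n=2\hbar n\,\theta_n .
\]
By (\ref{theta}), $[T_n^+,\theta_0]=-gn\,\theta_n$. As $-2\hbar/g=\hbar/(t_1t_2)$, the operator $\frac{\hbar}{t_1t_2}\theta_0-H$ commutes with all $T_n^+$. It preserves the degree, so it multiplies $\vac$ by some series $\gamma(u)$. The operators $u^{-1}T^+_{-n}=J_{-n}+O(u^{-1})$ generate $\cF^-[[u^{-1}]]$ from $\vac$. Hence the operator equals $\gamma(u)$.
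\end{proof}

\subsection{The scalar factor}

We determine $\gamma(u)$ by comparing traces. For an operator $X$ that preserves the degree $N$, put $\langle X\rangle=\operatorname{tr}(Q^NX)/\operatorname{tr}Q^N$, with traces taken in $\cF^-$. Let
\[
G_{2k}=-\frac{B_{2k}}{4k}+\sum_{r,s\ge1}r^{2k-1}Q^{rs}
\]
be the Eisenstein series. They lie in the ring of quasimodular forms $\mathbb C[G_2,G_4,G_6]$, which is graded by weight. The derivation $Q\partial_Q$ preserves this ring and raises the weight by two \cite{KZ}. In particular, a constant of positive weight is zero.

\begin{proposition}\label{scalar}
We have $\gamma_{2k-1}=0$ and $\gamma_{2k}=-\dfrac{B_{2k}}{2k}\big(t_1^{2k-1}+t_2^{2k-1}\big)$.
\end{proposition}

\begin{proof}
For $n>0$ we have $\langle J_{-n}J_n\rangle=gnQ^n/(1-Q^n)$. By Wick's theorem, $\langle\oint Y[f]\rangle$ is the value of $e^{\Delta}f$ at $p=0$, once $\beta(y)$ has been replaced in $\Delta$ by
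\[
\beta(y)+\sum_{n\ge1}\frac{nQ^n}{1-Q^n}\,(e^{ny}+e^{-ny})=2\sum_{k\ge1}G_{2k}\frac{y^{2k-2}}{(2k-2)!}.
\]
The new coefficient $\beta_{kl}$ has weight $k+l$. Thus $\langle\oint Y[\Theta_n]\rangle$ is quasimodular of weight $n$.

On the other hand, $\operatorname{tr}H=\partial_u\log\det\cR$ in each degree. So (\ref{det}) gives
\[
\langle H\rangle=\sum_{r,s\ge1}Q^{rs}\,\partial_u\log\frac{u-rt_1-st_2}{u+rt_1+st_2}
=2\sum_{k\ge1}u^{-2k}\sum_{r,s\ge1}(rt_1+st_2)^{2k-1}Q^{rs}.
\]
Let $i+j=2k-1$ with $i>j$. If $j>0$, then $\sum r^is^jQ^{rs}=(Q\partial_Q)^jG_{i-j+1}$, which has weight $2k$. If $j=0$, the sum is $G_{2k}+B_{2k}/4k$. Hence the coefficient of $u^{-2k}$ in $\langle H\rangle$ is a form of weight $2k$ plus the constant $\frac{B_{2k}}{2k}(t_1^{2k-1}+t_2^{2k-1})$. The odd coefficients vanish. By Proposition \ref{logder}, adding $\gamma_n$ to the coefficient of $u^{-n}$ gives a form of weight $n$. This determines $\gamma_n$.
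\end{proof}

The series $\gamma(u)$ is the logarithmic derivative of the scalar factor in (\ref{norm}). So Propositions \ref{logder} and \ref{scalar} prove (\ref{mainf}).

\subsection{The density as a characteristic class}

The following proposition turns (\ref{mainf}) into (\ref{jackf}) and completes the proof of Theorem~\ref{main}.

\begin{proposition}
For $n\ge1$,
\[
\frac{\hbar}{t_1t_2}\,\Theta_n=\frac{(-1)^{n-1}}{n\,t_1t_2}\,c_n(\cV\otimes\hbar)\cup p_n
=\sum_{|\lambda|=n}\frac{\prod_{\square\ne(1,1)}\epsilon_\square\ \prod_{\square}(\epsilon_\square+\hbar)}{e_\lambda}\,j_\lambda .
\]
\end{proposition}

\begin{proof}
Let $\nabla_y$ be multiplication by $e(\cV\otimes y)$, so that $\nabla_yj_\lambda=\prod(\epsilon_\square+y)\,j_\lambda$. If an operator $X$ adds one box in the basis $j_\lambda$, then so does $[c_1,X]$, and
\[
\nabla_yX\nabla_y^{-1}=yX+[c_1,X].
\]
Multiplication by $p_1$ is such an operator. A direct computation with (\ref{lehn}) gives
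\[
[c_1,p_1]=-t_1t_2\,L_{-1},\qquad [c_1,L_{-1}]=W-\hbar L_{-1}.
\]
Therefore $W=\nabla_\hbar L_{-1}\nabla_\hbar^{-1}$. Since $L_{-1}^{n-1}p_1=(n-1)!\,p_n$ and $\nabla_\hbar p_1=\hbar p_1$, we get $\hbar W^{n-1}p_1=(n-1)!\,\nabla_\hbar p_n$. This is the first equality.

Next, apply $\nabla_y$ to (\ref{loc}):
\[
\sum_\lambda\frac{\prod_\square(\epsilon_\square+y)}{e_\lambda}\,j_\lambda=\exp\Big(\frac{y\,p_1}{t_1t_2}-L_{-1}\Big)\cdot1 .
\]
As $L_{-1}1=0$, the terms linear in $y$ give
\[
\sum_{|\lambda|=n}\frac{\prod_{\square\ne(1,1)}\epsilon_\square}{e_\lambda}\,j_\lambda=\frac{(-1)^{n-1}}{n\,t_1t_2}\,p_n .
\]
Applying $\nabla_\hbar$ gives the second equality.
\end{proof}

\section{Expansion of the instanton $R$-matrix}\label{sexp}

For $n\ge1$ put
\[
\iota_n=\frac{\hbar}{t_1t_2}\,\frac{(-1)^{n+1}}{(n+1)!}\,W^np_1,\qquad I_n=\oint Y[\iota_n].
\]
By (\ref{W}), the coefficients of $W^np_1$ are polynomials in $\hbar$ and $-t_1t_2$ with nonnegative integer coefficients. For a composition $\mathbf n=(n_1,\dots,n_k)$ of $|\mathbf n|=n_1+\dots+n_k$ define
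\[
\omega(\mathbf n)=\prod_{i=1}^k\frac1{n_i+\dots+n_k},\qquad
\eta(\mathbf n)=\sum_{j=1}^k\frac{(-1)^{j-1}}{j}\sum_{\mathbf n=\mathbf n^1\cdots\,\mathbf n^j}\omega(\mathbf n^1)\cdots\omega(\mathbf n^j).
\]
The inner sum runs over the ways to cut $\mathbf n$ into $j$ nonempty consecutive pieces.

\begin{theorem}\label{coef}
With sums over all nonempty compositions $\mathbf n=(n_1,\dots,n_k)$,
\begin{gather}
\boxed{\ \hR(u)=1+\sum_{\mathbf n}u^{-|\mathbf n|}\,\omega(\mathbf n)\,I_{n_1}\cdots I_{n_k},\ }\label{Rn}\\
\boxed{\ \log\hR(u)=\sum_{\mathbf n}u^{-|\mathbf n|}\,\frac{\eta(\mathbf n)}{k}\oint Y\big[(\iota_{n_1})_{(0)}\cdots(\iota_{n_{k-1}})_{(0)}\,\iota_{n_k}\big].\ }\label{logR}
\end{gather}
\end{theorem}

\begin{proof}
Since $\oint Y[p_1]=0$, Theorem \ref{main} says that $\partial_u\hR=-\sum_{n\geq1}I_nu^{-n-1}\,\hR$. For the coefficients of $\hR=\sum\hR_nu^{-n}$ this means $n\hR_n=\sum_jI_j\hR_{n-j}$, which gives (\ref{Rn}). Consequently
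\[
\log\hR=\sum_{\mathbf n}u^{-|\mathbf n|}\,\eta(\mathbf n)\,I_{n_1}\cdots I_{n_k}.
\]
The rest is the standard Magnus argument \cite{Mag}. Regard the $I_n$ as primitive generators of a free associative algebra. The coproduct of the series (\ref{Rn}) and its tensor square solve the same differential equation and have the same constant term. So the series is group-like, and its logarithm is a Lie series. By the Dynkin--Specht--Wever lemma we may replace each word $I_{n_1}\cdots I_{n_k}$ in it by $\frac1k[I_{n_1},[\dots,[I_{n_{k-1}},I_{n_k}]]]$. Finally, Lemma \ref{zhu} with $n=0$ gives $[\oint Y[f],\oint Y[h]]=\oint Y[f_{(0)}h]$.
\end{proof}

For example,
\begin{align*}
Wp_1&=p_1^2+2\hbar p_2,\\
W^2p_1&=2p_1^3+12\hbar\,p_1p_2+(12\hbar^2-2t_1t_2)\,p_3,\\
W^3p_1&=6p_1^4+72\hbar\,p_1^2p_2+(144\hbar^2-24t_1t_2)\,p_1p_3\\
&\qquad+(60\hbar^2-6t_1t_2)\,p_2^2+(144\hbar^3-72\hbar\,t_1t_2)\,p_4 .
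\end{align*}
By (\ref{transl}), the image of $L_{-1}$ does not contribute to the integrals. The operator $I_1$ is a linear function of the degree, so it commutes with all $I_n$. We obtain
\[
\log\hR(u)=\frac\hbar{t_1t_2}\oint Y\Big[\frac{p_1^2}{2u}-\frac{p_1^3}{6u^2}+\frac{p_1^4-(2\hbar^2-t_1t_2)\,p_2^2}{12u^3}\Big]+O(u^{-4}).
\]
After rescaling $J$ and $u$, these are the first three entries in the tables of \cite[Appendix B.2]{PW}.

As in \cite{S}, the matrix element on $\vac\otimes\cF$ is found by normal ordering and replacing $J_n$ by $\alpha_n$. Thus (\ref{Rn}) also expresses every coefficient of $e(\cV\otimes u)/e(\cV\otimes u\otimes\hbar)$ through Nakajima operators.

Formula (\ref{logR}) gives each density of $\log\hR$ as an explicit finite sum of iterated brackets. We do not know an expression for the logarithm as short as (\ref{mainf}).

\section{The trigonometric $R$-matrix}\label{strig}

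\subsection{The formula}

We now work over $\mathbb C(q_1,q_2)$ and put $q=q_1q_2$. In this section $\cF^-$ is the Fock space of the bosons
\[
[b_m,b_n]=-\frac{\kappa_m}{m}\,\delta_{m+n,0},\qquad \kappa_m=\kappa_{-m}=(1-q_1^m)(1-q_2^m)(1+q^{-m}).
\]
With sums over $n\ne0$, define
\begin{gather*}
\Lambda_1(z)=\no{\exp\sum\frac{b_nz^{-n}}{1+q^{-n}}},\qquad
\Lambda_2(z)=\no{\exp\Big(-\sum\frac{b_nz^{-n}}{1+q^{n}}\Big)},\\
A(z)=\no{\Lambda_1(z)\Lambda_2(z)^{-1}}=\no{\exp\sum b_nz^{-n}} .
\end{gather*}
The currents $T^+(z)=u\Lambda_1(z)+\Lambda_2(z)$ and $T^-(z)=\Lambda_1(z)+u\Lambda_2(z)$ give two actions of the deformed Virasoro algebra \cite{SKAO}. The $R$-matrix of the quantum toroidal algebra of $\mathfrak{gl}_1$ in two Fock modules reduces, up to the permutation of factors, to an operator $S(u)$ in $\cF^-$ \cite[\S4]{FHMZ}. This operator is an invertible power series in $u$. It preserves the degree, fixes $\vac$ and satisfies
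\[
S(u)\,T^-(z)=T^+(z)\,S(u),\qquad S(0)\,b_{-n}\,S(0)^{-1}=-q^nb_{-n}.
\]
We use only this algebraic description. The relation with $K$-theoretic stable envelopes is discussed in \cite{GN}.

For a box $\square=(i,j)$ let $\chi_\square=q_1^{i-1}q_2^{j-1}$. For $\lambda\neq\emptyset$ put
\[
A_\lambda(z)=\no{\prod_{\square\in\lambda}A(z\chi_\square)},\qquad
C_\lambda=\frac{\prod_{\square\ne(1,1)}(1-\chi_\square^{-1})\ \prod_{\square}(1-q\chi_\square)}{\prod_{\square}(1-q_1^{l+1}q_2^{-a})(1-q_1^{-l}q_2^{a+1})}.
\]
Below, $\oint$ denotes the constant term in $z$.

\begin{theorem}\label{trig}
As power series in $u$,
\begin{equation}\label{trigf}
\boxed{\ u\,\partial_uS(u)\cdot S(u)^{-1}=\sum_{\lambda\ne\emptyset}u^{|\lambda|}\,C_\lambda\oint\big(A_\lambda(z)-1\big).\ }
\end{equation}
Consequently, if $I'_n$ is the coefficient of $u^n$ on the right, then
\[
S(u)=\Big(1+\sum_{\mathbf n}u^{|\mathbf n|}\,\omega(\mathbf n)\,I'_{n_1}\cdots I'_{n_k}\Big)S(0).
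\]
\end{theorem}

The term with one box is the first coefficient found in \cite{FHMZ}. The proof needs two lemmas.

\subsection{Cancellation of poles}

For an integer combination of monomials $P=\sum n_\nu\,\nu$ without constant term, put $\E[P]=\prod(1-\nu)^{n_\nu}$. Let $P^*$ be obtained by inverting all monomials. Then
\begin{equation}\label{dual}
\E[P]=\prod_\nu(-\nu)^{n_\nu}\cdot\E[P^*].
\end{equation}
Put $M=(1-q_1)(1-q_2)$ and $V_\lambda=\sum_{\square\in\lambda}\chi_\square$. Note that $M^*=M/q$. The tangent space of the Hilbert scheme at $\lambda$ has character $V_\lambda^*+qV_\lambda-MV_\lambda V_\lambda^*$, and its weights appear in the denominator of $C_\lambda$. Therefore
\[
C_\lambda=\E[MV_\lambda V_\lambda^*-1].
\]
We also use the elementary identity
\begin{equation}\label{corners}
MV_\lambda=1-\sum_{\square\ \mathrm{addable}}\chi_\square+q\sum_{\square\ \mathrm{removable}}\chi_\square .
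\end{equation}

Let $x=z/w$ and $\delta(x)=\sum_{n\in\mathbb Z}x^n$. For two operator series in $z$ and $w$ we write $X\equiv X'$ if $(1-x/q)(X-X')=0$. Put $\Omega(z)=\sum_{\lambda\ne\emptyset}u^{|\lambda|}C_\lambda A_\lambda(z)$.

\begin{lemma}\label{tele}
We have $[T^+(w),\Omega(z)]\equiv-u\,\delta(x)\,\Lambda_1(w)$.
\end{lemma}

\begin{proof}
The contraction of $\Lambda_1(w)$ with $A_\lambda(z)$ is the rational function $\E[xMV_\lambda]$. It is expanded at $x=0$ for one order of the factors and at $x=\infty$ for the other. For $\Lambda_2(w)$ the function is $\E[-xMV_\lambda/q]$. Both functions are regular at $0$ and $\infty$. By (\ref{corners}) their poles are simple. The first has its poles at $x=1/\chi_\square$ with $\square$ addable. The second has its poles at $x=1/\chi_\square$ with $\square$ removable, and at $x=q$.

Each commutator is therefore a sum of delta functions, one for each pole. The terms with $\delta(x/q)$ are killed by $1-x/q$. The others are indexed by pairs $\lambda\subset\mu$ that differ by one box, of weight $\chi$ say. At $w=z\chi$ we have $\no{\Lambda_1(w)A_\lambda(z)}=\no{\Lambda_2(w)A_\mu(z)}$. For $\lambda\neq\emptyset$, the coefficient of $u^{|\mu|}\delta(\chi x)$ times this operator is
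\begin{equation}\label{pair}
C_\lambda\,\E\big[1+MV_\lambda/\chi\big]+C_\mu\,\E\big[1-MV_\mu/(q\chi)\big].
\end{equation}
For $\lambda=\emptyset$ the first summand is absent.

For a multiple of $M$ the prefactor in (\ref{dual}) equals $1$. For $1-MV_\mu/(q\chi)$ it therefore equals $-1$. So the second summand in (\ref{pair}) is
\[
-C_\mu\,\E\big[1-M\chi V_\mu^*\big]=-\E\big[MV_\lambda V_\mu^*\big]=-\E\big[MV_\lambda V_\lambda^*+MV_\lambda/\chi\big].
\]
For $\lambda\ne\emptyset$ this cancels the first summand. For $\lambda=\emptyset$ it equals $-1$, and we are left with the term $-u\,\delta(x)\,\no{\Lambda_2(w)A(z)}=-u\,\delta(x)\Lambda_1(w)$.
\end{proof}

\subsection{Uniqueness and the end of the proof}

\begin{lemma}\label{uniq}
Let $\Xi(z)=\sum\Xi_kz^{-k}$, where $\Xi_k$ is an operator in $\cF^-$ whose matrix elements are Laurent series in $u$, and which lowers the degree by $k$. If $[T^+(w),\Xi(z)]\equiv0$, then $\Xi(z)$ is a scalar independent of $z$.
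\end{lemma}

\begin{proof}
Write $T^+(w)=\sum T_nw^{-n}$, and let $\cF_i$ be the subspace of degree $i$. Over the field of Laurent series in $u$, and for $i>0$, we claim that:
\begin{itemize}
\item[(a)] $\cF_i=\sum_{n\ge1}T_{-n}\cF_{i-n}$;
\item[(b)] no nonzero vector of $\cF_i$ is killed by all $T_n$ with $n\ge1$.
\end{itemize}
Both statements say that a matrix has maximal rank. So we may check them at $u=0$, where $T^+=\Lambda_2$. For (a) we specialize further to $q_1=1$, where the annihilation operators vanish. Then $T_{-n}$ multiplies by $-b_{-n}/(1+q^{-n})$ plus a polynomial in $b_{-1},\dots,b_{1-n}$, and (a) follows. The anti-automorphism $b_n\mapsto b_{-n}$ takes $\Lambda_2(z)$ to $\Lambda_2(1/(qz))$. Hence at $u=0$ statement (b) is dual to (a) under the nondegenerate contravariant form.

In modes, the hypothesis reads $[T_n,\Xi_k]=q^{-1}[T_{n-1},\Xi_{k+1}]$. So
\[
[T_n,\Xi_k]=q^{-n}\,[T_0,\Xi_{k+n}].
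\]
After subtracting a scalar we may assume that $\Xi_0\vac=0$. We show by induction on $i+j$ that the block $\Xi_{j-i}:\cF_j\to\cF_i$ vanishes. Let $j>0$ and $v\in\cF_{j-n}$ with $n\geq1$. Then
\[
\Xi_{j-i}T_{-n}v=T_{-n}\Xi_{j-i}v-q^{n}[T_0,\Xi_{j-i-n}]v
\]
is zero by induction, and we conclude by (a). If $j=0$ and $i>0$, then $T_n\Xi_{-i}\vac=q^{-n}[T_0,\Xi_{n-i}]\vac$ is zero by induction for all $n\geq 1$, and we conclude by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{trig}]
Put
\[
\varphi(z)=-\sum_{n\ne0}\frac n{\kappa_n}\,b_{-n}z^n,\qquad \psi(x)=\sum_{n\ne0}\frac{x^n}{1+q^n}.
\]
Then $[b_n,\varphi(z)]=z^n$, so that
\[
[\Lambda_1(w),\varphi(z)]=\psi(qx)\,\Lambda_1(w),\qquad[\Lambda_2(w),\varphi(z)]=-\psi(x)\,\Lambda_2(w).
\]
Let $d=u\partial_u$ act on $\cF^-((u))$. Using $\psi(x)+\psi(qx)=\delta(x)-1$, we find
\begin{align*}
[T^+(w),\ \varphi(z)-d\,]&=-\psi(x)\,T^+(w)+u\,\delta(x)\,\Lambda_1(w),\\
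[T^-(w),\ -\varphi(z/q)-d\,]&=-\psi(x)\,T^-(w)+u\,\delta(x/q)\,\Lambda_2(w).
\end{align*}
Add Lemma \ref{tele} to the first identity, and conjugate the second by $S$. We see that the two fields
\[
\varphi(z)-d+\Omega(z)\qquad\text{and}\qquad S\big(-\varphi(z/q)-d\big)S^{-1}
\]
both have commutator $\equiv-\psi(x)T^+(w)$ with $T^+(w)$. Their difference
\[
\Xi(z)=u\,\partial_uS\cdot S^{-1}-S\varphi(z/q)S^{-1}-\varphi(z)-\Omega(z)
\]
does not contain $d$. By Lemma \ref{uniq} it is a scalar. The field $\varphi$ has no constant term, so $u\,\partial_uS\cdot S^{-1}-\oint\Omega$ is a scalar. Applying it to $\vac$ shows that this scalar is $-\sum u^{|\lambda|}C_\lambda$, which proves (\ref{trigf}). The formula for $S(u)$ follows in the same way as (\ref{Rn}).
\end{proof}

\end{document}
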